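\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{exa}{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\Cob}{\mathrm{Cob}}
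\newcommand{\sVec}{\mathrm{sVec}}

\begin{document}
\title{Spin refinements and symmetric subcategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the quantum invariant of a modular category splits into the
invariants of a TQFT for manifolds with generalized spin structure. The structure
group $K$ is any finite group. Under a mild regularity condition on the TQFT, a
splitting exists if and only if the category contains the representations of $K$
as a symmetric subcategory with the prescribed twist. For abelian $K$ we obtain
the TQFT expected by Beliakova, Blanchet and Contreras, together with a converse
to their main theorem. Along the way we show that a Witten--Reshetikhin--Turaev
TQFT is determined by its values on closed $3$--manifolds.
\end{abstract}
\maketitle

\section{Introduction}

A modular category $\C$ yields the Witten--Reshetikhin--Turaev (WRT) invariant
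$\tau_\C(M)$ of closed $3$--manifolds, and a TQFT $Z_\C$ which extends it
\cite{W,RT,T}. It was noticed early that the $\mathfrak{sl}_2$ invariant at an
even level is a sum of finer invariants, indexed by spin structures or by
cohomology classes \cite{KM,Bl}. Beliakova, Blanchet and Contreras traced this to
invertible objects. Their main result \cite[Theorem 1]{BBC} starts from a group
$H$ of invertible objects with trivial monodromy, whose twists define a character
$v\in\widehat H$ of order two. It splits $\tau_\C(M)$ into invariants of
$(\widehat H,v)$ generalized spin structures. They expected these invariants to
extend to a TQFT.

Our aim is to construct this TQFT, for abelian and non-abelian structure groups
alike, and to prove that the resulting list of refinements is complete. We begin
with the notions needed for the statements.

Let $K$ be a finite group and $v\in K$ a central element with $v^2=1$. A
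\emph{$(K,v)$--spin structure} on a $3$--manifold is a principal $K$--bundle on
its frame bundle whose monodromy along a full turn of the frame is $v$. For
abelian $K$ the isomorphism classes are the structures of \cite{BBC}. For $v=1$
they are flat $K$--bundles.

Given another central element $z$ with $z^2=1$, let $\Rep(K,z,v)$ be the ribbon
category of complex representations of $K$ in which the braiding is the flip with
the Koszul sign for the parity $z$, and the twist is the action of $v$. By
Deligne's theorem \cite{D}, every ribbon fusion category with symmetric braiding
has this form.

\begin{dfn}
A modular category $\C$ is \emph{$(K,v)$--refinable} if, for some $z$, there is a
fully faithful ribbon functor $\Rep(K,z,v)\to\C$.
\end{dfn}

For abelian $K$ this asks for a group $H\cong\widehat K$ of invertible objects
with trivial mutual monodromy and with twist character $v$. So the
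$H$--refinable and $H$--spin categories of \cite{BBC} are examples.

A \emph{$(K,v)$--spin TQFT} $Y$ is a TQFT on cobordisms with such structures,
with values in super vector spaces. Summing over the structures gives an ordinary
TQFT, the \emph{orbifold} $Y/K$ (see Section \ref{s:spin}). We call $Y$
\emph{regular} if $\dim Y(S^2)=1$ and some central element of $K$ acts as the
parity operator on the space of every connected surface. The second condition
holds for theories with values in ordinary vector spaces, and for those in which
parity is given by $v$.

\begin{theorem}\label{main}
Let $\C$ be a modular category with a fully faithful ribbon functor
$\Rep(K,z,v)\to\C$. There is an invariant $\tau_\C(M,\sigma)$ of closed connected
$3$--manifolds with $(K,v)$--spin structure such that
$$\tau_\C(M)=\sum_\sigma\tau_\C(M,\sigma).$$
It extends to a regular $(K,v)$--spin TQFT $Y$ with $Y/K\cong Z_\C$. Precisely,
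$$Y(M,\sigma)=|\Aut\sigma|\,D^{-1-b_1(M)}\,\tau_\C(M,\sigma),$$
where $D^2$ is the global dimension of $\C$. For the $H$--refinable categories of
\cite{BBC}, $\tau_\C(M,\sigma)$ is the invariant defined there.
\end{theorem}

Two cases of this were known. For ordinary spin structures, TQFTs were built for
$\mathfrak{sl}_2$ in \cite{BM,Be}, and in general by Gr\"one and Runkel
\cite{GR}, who also prove a splitting theorem. For $v=z=1$, theories of this kind
are the surgery HQFTs of Turaev and Virelizier \cite{TV}; see \cite{SW} for
orbifolds. In physics, the algebraic data for $z=v\neq1$ appear in the study of
fermionic phases with symmetry \cite{ABK}.

Our main result is the converse. It assumes only a numerical identity on closed
manifolds.

\begin{theorem}\label{converse}
For a modular category $\C$ and a pair $(K,v)$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\C$ is $(K,v)$--refinable.
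\item $Z_\C$ is isomorphic to the orbifold of a regular $(K,v)$--spin TQFT.
\item There is a regular $(K,v)$--spin TQFT $Y$ such that, for every closed $M$,
$$Z_\C(M)=\sum_\sigma\frac{Y(M,\sigma)}{|\Aut\sigma|}.$$
\end{enumerate}
Moreover, any $Y$ as in {\rm(c)} agrees on closed manifolds with the TQFT that
Theorem \ref{main} associates with some functor $\Rep(K,z,v)\to\C$.
\end{theorem}

The condition $\dim Y(S^2)=1$ cannot be omitted. For $v=1$ and any $\C$, one can
tensor $Z_\C$ with the span of the sections of the $K$--bundle, and the orbifold
of the result is $Z_\C$. We do not know whether the condition on parity can be
omitted in (c). It serves only to apply the following theorem.

\begin{theorem}\label{rigid}
Let $Z$ be a TQFT with values in ordinary vector spaces which agrees with $Z_\C$
on all closed $3$--manifolds. Then $Z\cong Z_\C$.
\end{theorem}

No unitarity is assumed, and $Z$ is not assumed to extend to circles. For
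theories that do extend, a classification by modular categories is available; see
\cite{Li}. Our proofs have one more consequence.

\begin{cor}
If $Z_\C$ and $Z_{\C'}$ agree on all closed $3$--manifolds, then
$\C\boxtimes\sVec$ and $\C'\boxtimes\sVec$ are ribbon equivalent. If all simple
objects of $\C$ and $\C'$ have positive dimension, then $\C$ and $\C'$ are ribbon
equivalent.
\end{cor}

By contrast, a modular category is determined neither by its modular data
\cite{MS} nor by the invariants of all links with at most two components
\cite{LT}.

\vspace*{2mm}
\noindent\textbf{Organization of the paper.} Sections \ref{s:spin} and
\ref{s:wrt} set up spin TQFTs and collect what we need about WRT theories.
Section \ref{s:skein} computes skein modules of symmetric categories, which
replace Kirby calculus in the proof of Theorem \ref{main} in Section
\ref{s:refined}. Theorem \ref{rigid} is proved in Section \ref{s:rigid}. Section
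\ref{s:converse} contains the proofs of Theorem \ref{converse} and the Corollary,
and two examples.

\section{Generalized spin structures}\label{s:spin}

We work over $\CC$. Manifolds are smooth, compact and oriented. We write $\Cob$
for the rigid symmetric monoidal category of closed surfaces with Lagrangians and
$3$--cobordisms with integer weights \cite[Ch.~IV]{T}. Lagrangians and weights
are left out of the notation. When a manifold is cut, its pieces receive weights
which reproduce the original one. Statements about all closed manifolds refer to
all weights, while explicit surgery formulas refer to weight $0$.

A \emph{TQFT} is a symmetric monoidal functor from $\Cob$ to the category $\sVec$
of finite dimensional super vector spaces. It is \emph{even} if all its spaces
are even.

\subsection{The groupoid of structures}
Let $\Fr(M)$ be the bundle of oriented frames of a $3$--manifold $M$. For a
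surface $\Sigma$ we use frames of $T\Sigma\oplus\mathbb R$. The $(K,v)$--spin
structures on $M$, called \emph{structures} for short, form a groupoid $\B(M)$.

Let $M$ be connected. It is parallelizable, so
$\pi_1\Fr(M)\cong\pi_1M\times\Z_2$, the second factor being generated by the full
turn. The groupoid $\B(M)$ is equivalent to that of homomorphisms
$\pi_1\Fr(M)\to K$ sending the full turn to $v$, with conjugations as arrows. In
particular it is essentially finite. For such a groupoid we write
$$\int_{R\in\B}f(R)=\sum_{[R]}\frac{f(R)}{|\Aut R|}.$$

\subsection{Spin TQFTs and orbifolds}
Consider the category whose objects are surfaces with a structure $(\Sigma,Q)$,
and whose morphisms are cobordisms with a structure $(M,R)$ together with
identifications of the structures along the boundary. A $(K,v)$--spin TQFT is a
symmetric monoidal functor $Y$ from this category to $\sVec$. Through mapping
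cylinders, $Q\mapsto Y(\Sigma,Q)$ is a functor on $\B(\Sigma)$.

The orbifold is defined as in \cite{FQ,SW}. The space $(Y/K)(\Sigma)$ consists of
the families $x_Q\in Y(\Sigma,Q)$ which are compatible with isomorphisms. Thus
$$(Y/K)(\Sigma)\cong\bigoplus_{[Q]}Y(\Sigma,Q)^{\Aut Q}.$$
For $M:\Sigma\to\Sigma'$, let $\B(M,Q')$ be the groupoid of structures $R$ on $M$
with an identification $R|_{\Sigma'}\cong Q'$. Put
\begin{equation}\label{orb}
\big((Y/K)(M)\,x\big)_{Q'}=\int_{R\in\B(M,Q')}Y(M,R)\,x_{R|\Sigma}.
\end{equation}
Cylinders act as identities, since $\B(\Sigma\times I,Q')$ is contractible. For
$M':\Sigma'\to\Sigma''$, the restriction $\B(M'\circ M,Q'')\to\B(M',Q'')$ has
homotopy fibre $\B(M,R'|_{\Sigma'})$ over $R'$. Integrating fibre by fibre shows
that \eqref{orb} respects composition. It also respects disjoint unions, so $Y/K$
is a TQFT. If $Y$ is regular, then $Y/K$ is even.

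\section{From modular categories to TQFTs with lines}\label{s:wrt}

\subsection{Lines}
Let $\F$ be a ribbon fusion category. Consider a cobordism $M$ whose boundary
carries framed, signed, $\F$--colored marked points. The skein module
$\Sk_\F(M)$ is spanned by the $\F$--colored ribbon graphs ending at these points.
The relations are isotopy and the linear relations which hold in a ball under the
Reshetikhin--Turaev functor $F_\F$.

A \emph{TQFT with $\F$--lines} is a symmetric monoidal functor to $\sVec$, defined
on marked surfaces and cobordisms with graphs, which for each $M$ factors through
a linear map on $\Sk_\F(M)$. Its \emph{plain part} is its restriction to $\Cob$.

\subsection{WRT theories}
Let $\C$ be modular, with set of simple objects $\Gamma$ and Kirby color
$\omega=\sum_{\lambda\in\Gamma}\la\lambda\ra\lambda$. Fix $D$ with
$D^2=\la\omega\ra$, and let $\Delta_\pm\neq0$ be the values of the
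$\pm1$--framed unknots colored by $\omega$. The numbers $\la\lambda\ra^2$ are real
and positive \cite[Theorem 2.3]{ENO}. By \cite[Ch.~II--IV]{T}, $Z_\C$ is an even
TQFT with $\C$--lines with the following properties.
\begin{enumerate}[(R1)]
\item If $M=S^3(L)$ contains a graph $\Lambda$ and $L$ has signature $(b_+,b_-)$,
then
$$Z_\C(M,\Lambda)=D^{-1-b_1(M)}\tau_\C(M,\Lambda),\qquad
\tau_\C(M,\Lambda)=\frac{F_\C(L(\omega)\cup\Lambda)}{\Delta_+^{b_+}\Delta_-^{b_-}}.$$
\item The space of a sphere marked by $X_1,\dots,X_n$ is
$\Hom(\1,X_1\otimes\dots\otimes X_n)$. The space of a connected unmarked surface
is spanned by graphs in any handlebody that it bounds.
\item The vector of a solid torus with core colored by $\omega$ is a non-zero
multiple of the vector of the complementary solid torus in $S^3$. So coloring a
knot by $\omega$ amounts to surgery on it.
\item A $0$--framed meridian colored by $\omega$ acts on $\lambda\in\Gamma$ as
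$D^2\delta_{\lambda,\1}$.
\end{enumerate}

\subsection{Adding an odd line}\label{ss:super}
As in \cite{GR}, we absorb Koszul signs by passing to $\C^s=\C\boxtimes\sVec$. Its
objects are $\Z_2$--graded objects of $\C$, and its morphisms are even. The twist
is that of $\C$, and the braiding is that of $\C$ multiplied by the Koszul sign.
Let $\Pi$ be the unit placed in odd degree.

A graph with homogeneous colors has an underlying $\C$--graph and an underlying
$\sVec$--graph. The latter can be contracted in $\sVec$ without regard to its
embedding, since $\sVec$ is symmetric with trivial twist. The tensor product of
this contraction with $Z_\C$ is a TQFT $Z^s_\C$ with $\C^s$--lines. It agrees with
$Z_\C$ on even graphs, and (R1) holds for it with $F_{\C^s}$ in place of $F_\C$.

From now on we put
$$\E=\Rep(K,1,v).$$
A ribbon functor $\Rep(K,z,v)\to\C$ gives a ribbon functor $\Phi:\E\to\C^s$, by
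grading each representation with $z$. Indeed the two Koszul signs cancel.

\section{Skein modules of symmetric categories}\label{s:skein}

We show that $\E$--skeins are the same thing as functions of structures. This is
a finite analogue of the description of skein algebras by character varieties
\cite{PS}. The role of spin structures in that description goes back to Barrett
\cite{Ba}.

\subsection{Evaluation}
Let $S$ be a structure on a cobordism $M$ from $(\Sigma,P)$ to $(\Sigma',P')$,
where $P,P'$ are the markings. A marked point $p$ with color $X_p$ determines a
frame, hence a $K$--torsor $S_p$ and a vector space $S_p\times_KX_p$. Let
$W_P(S)$ be the tensor product of these spaces, dualized at the negative points.
Let $\N(M)$ be the space of families of linear maps
$$\phi_S:W_P(S)\to W_{P'}(S),\qquad S\in\B(M),$$
which are natural in $S$. Such families can be composed along gluings and
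tensored along disjoint unions.

A graph $T\subset M$ defines $\ev(T)\in\N(M)$ as follows. Each coupon has an
upright frame, and its color induces a linear map between the associated spaces
at this frame. Each band or annulus defines a path of frames, hence a parallel
transport in $S$. Where a band points against the upward direction of a coupon or
of a boundary collar, we identify its frame with the upright one by a
counterclockwise half-turn in the plane of the ribbon. We contract all these
linear maps along $T$.

The result is invariant under isotopy, and compatible with gluing and disjoint
union. In a cube, trivialize $S$ along the constant frame field. Then a crossing
gives the flip, and a twist gives $v$. The standard cup and cap have no total
rotation, and give the usual duality maps. The opposite cup and cap make one full
turn, and give the usual maps composed with $v$. These are the values of $F_\E$.
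Hence $\ev$ is well defined on $\Sk_\E(M)$.

\begin{pro}\label{skein}
The map $\ev:\Sk_\E(M)\to\N(M)$ is an isomorphism.
\end{pro}

\begin{proof}
We may assume $M$ connected. Triangulate it with the marked points among the
vertices, and let $H$ be a regular neighborhood of the $1$--skeleton. It is a
handlebody of some genus $g$, and $M$ is obtained from it by adding $2$-- and
$3$--handles.

We first treat $H$. Cut it into a ball along $g$ discs. Fusing the strands
through each disc, we see that $\Sk_\E(H)$ is spanned by graphs with one band
through each disc, colored by irreducibles $X_1,\dots,X_g$, and a single coupon
$$f\in\Hom_K(X_P\otimes X_1\otimes\dots\otimes X_g,\;
X_{P'}\otimes X_1\otimes\dots\otimes X_g).$$
Here $X_P,X_{P'}$ are the tensor products of the boundary colors. The monodromies
along the $g$ framed loops identify $\N(H)$ with the space of equivariant maps
$K^g\to\Hom_\CC(X_P,X_{P'})$, where $K$ acts by conjugation. The graph above
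evaluates to the partial trace
$$(k_1,\dots,k_g)\mapsto
\tr_{X_1\otimes\dots\otimes X_g}\big(f\circ(1\otimes k_1\otimes\dots\otimes k_g)\big).$$
By the Peter--Weyl theorem for $K^g$, this is a bijection from the direct sum of
the spaces of coupons to $\N(H)$. So $\ev$ is an isomorphism for $H$.

Let $\gamma_j$ be the attaching circles of the $2$--handles, framed by the core
discs, and let $h_j$ be their monodromies. In $\Fr(M)$ each $\gamma_j$ is
homotopic to a full turn. Hence $\B(M)$ is equivalent to the full subgroupoid of
$\B(H)$ on which all $h_j=v$. It follows that $\N(H)\to\N(M)$ is onto, and so is
$\ev$.

For injectivity, push the $\gamma_j$ slightly into $H$ and put
$$\epsilon_j=\frac1{|K|}\sum_X\chi_X(v)\,\gamma_j(X),$$
the sum being over irreducibles, with characters $\chi_X$. By orthogonality of
characters, $\ev(\epsilon_j)$ is the indicator function of the condition $h_j=v$.
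Any element of $\Sk_\E(M)$ is represented by a skein $s$ in $H$, away from the
$\gamma_j$. In $M$, each $\gamma_j(X)$ is an unknot split from $s$, with value
$\chi_X(v)$. Since $\sum_X\chi_X(v)^2=|K|$, we have $s=s\cup\bigcup_j\epsilon_j$
in $\Sk_\E(M)$. If $\ev(s)$ vanishes on $\B(M)$, then the right hand side
evaluates to zero on all of $\B(H)$. It is therefore zero in $\Sk_\E(H)$, and
hence in $\Sk_\E(M)$.
\end{proof}

Consequently, a TQFT $Z$ with $\E$--lines assigns a linear map $Z(M,\phi)$ to
every $\phi\in\N(M)$, compatibly with gluing and disjoint union. For closed $M$,
we denote by $\delta_\sigma$ the skein which evaluates to the indicator function
of the isomorphism class $\sigma$.

\subsection{Wilson lines in an orbifold}\label{ss:wilson}
Let $Y$ be a $(K,v)$--spin TQFT. Let $Z(\Sigma,P)$ be the space of compatible
families $x_Q\in Y(\Sigma,Q)\otimes W_P(Q)$. Define $Z(M,T)$ by \eqref{orb}, with
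$Y(M,R)\otimes\ev(T)_R$ in place of $Y(M,R)$. The argument following \eqref{orb}
shows that $Z$ is a TQFT with $\E$--lines. Its plain part is $Y/K$, and
\begin{equation}\label{wilson}
Z(S^2,X)=(Y(S^2)\otimes X)^K,\qquad
Z(M,\delta_\sigma)=\frac{Y(M,\sigma)}{|\Aut\sigma|}\quad\text{for closed }M.
\end{equation}

\section{Refined invariants and TQFTs}\label{s:refined}

Here we prove Theorem \ref{main}. Let $\Phi:\E\to\C^s$ be the functor of Section
\ref{ss:super}, and let $Z$ be the TQFT with $\E$--lines given by
$Z(M,T)=Z^s_\C(M,\Phi T)$.

\subsection{Closed manifolds}
We define
$$\tau_\C(M,\sigma)=\tau_\C(M,\Phi\delta_\sigma).$$
No choice is involved, so this is an invariant of $(M,\sigma)$. By Proposition
\ref{skein}, $\sum_\sigma\delta_\sigma$ is the empty skein. This proves the
splitting formula.

Suppose that $K=\widehat H$ is abelian. Let $M=S^3(L)$, and let $m_i$ be the
$0$--framed meridians of $L$. The monodromies $\sigma(m_i)\in K$ determine
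$\sigma$, so
$$\delta_\sigma=\prod_i\frac1{|H|}\sum_{h\in H}h(\sigma(m_i))^{-1}\,m_i(h).$$
The object $\Phi h$ has dimension $h(v)$. Suitably oriented, $m_i(\Phi h)$ thus
acts as $h(sv)$ on a simple object of degree $s\in\widehat H$. So the $i$th factor
replaces $\omega$ by its homogeneous part of degree $s_i=\sigma(m_i)v$. This
element is the obstruction to extending $\sigma$ over the meridian disc, and we
recover the defining formula of \cite{BBC}.

\subsection{The functor}
We may replace the category of structured cobordisms by an equivalent one, in
which each component of each object $(\Sigma,Q)$ has a framed base point and a
point of $Q$ above it. Denote the tuple of these points of $Q$ by $q$. Let $P$ be
the marking by the base points, positive and colored by the regular
representation $\CC[K]$. Then $W_P(S)$ has a basis $|x\ra$, indexed by the tuples
$x$ of points of $S$ above the base frames. We write $\la x|$ for the dual basis.

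For $(M,R):(\Sigma,Q)\to(\Sigma',Q')$, define $\phi^R\in\N(M)$ by
$$\phi^R_S=\sum_{g:R\to S}|g(q')\ra\la g(q)|,$$
where $g$ runs over the isomorphisms of structures on $M$. Two isomorphisms agree
on $\Sigma'$ if and only if they agree at $q'$. Hence
$\phi^{R'}\phi^R=\phi^{R'\circ R}$. Also
$\phi^{R\sqcup R'}=\phi^R\otimes\phi^{R'}$.

In particular, the identity cylinder of $(\Sigma,Q)$ gives an idempotent on
$Z(\Sigma,P)$. Let $Y(\Sigma,Q)$ be its image, and let $Y(M,R)$ be the restriction
of $Z(M,\phi^R)$. Then $Y$ is a monoidal functor. For the cylinder which exchanges
two surfaces, $\phi^R$ is the idempotent followed by the evaluation of the
vertical strands. So $Y$ is symmetric, because $Z$ is. For closed $M$ we have
$\phi^\sigma=|\Aut\sigma|\,\delta_\sigma$, which gives the stated value of
$Y(M,\sigma)$.

On the sphere the idempotent is the identity. By (R2) and fullness,
$Y(S^2)=\Hom_\C(\1,\CC[K])$ has dimension one. On a connected surface, the
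automorphism $z$ of $Q$ acts through a coupon colored by $z\in\End_K(\CC[K])$, and
$\Phi$ sends this coupon to the parity operator. Thus $Y$ is regular.

\subsection{The orbifold}
Consider the following elements for the cylinder between the unmarked surface
$\Sigma$ and $(\Sigma,P)$:
$$(\iota_Q)_S=\sum_{g:Q\to S}|g(q)\ra,\qquad(\pi_Q)_S=\sum_{g:Q\to S}\la g(q)|.$$
Write $\phi^a$ for the mapping cylinder of an isomorphism $a:Q\to Q'$. Evaluating
at each $S$ gives
$$\phi^a\iota_Q=\iota_{Q'},\qquad\int_Q\pi_Q\iota_Q=1,\qquad
\iota_{Q'}\pi_Q=\sum_{a:Q\to Q'}\phi^a.$$
Hence $x\mapsto(Z(\iota_Q)x)_Q$ is an isomorphism from $Z_\C(\Sigma)$ to
$(Y/K)(\Sigma)$, with inverse $(x_Q)\mapsto\int_QZ(\pi_Q)x_Q$. It is monoidal.

For a cobordism $M$ and $S\in\B(M)$, we have
$$\int_{R\in\B(M,Q')}(\phi^R\iota_{R|\Sigma})_S
=\int_{R\in\B(M,Q')}\ \sum_{g:R\to S}|g(q')\ra=\sum_{h:Q'\to S|\Sigma'}|h(q')\ra .$$
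Indeed, the maps $g$ which restrict to a given $h$ are the arrows from $R$ to
$(S,h)$ in $\B(M,Q')$, and their number has integral $1$. By \eqref{orb}, this
says that our isomorphism intertwines $Z_\C(M)$ and $(Y/K)(M)$. Theorem
\ref{main} is proved. \hfill$\square$

\section{Rigidity of WRT theories}\label{s:rigid}

Let $Z$ be an even TQFT. A cobordism $W$ from $k\ge1$ copies of $\Sigma$ to the
empty surface defines a homogeneous polynomial $y\mapsto Z(W)(y^{\otimes k})$ on
$Z(\Sigma)$. We call these polynomials \emph{plain}. The proof of Theorem
\ref{rigid} rests on the following property.
\begin{enumerate}
\item[(N)] For every closed surface $\Sigma$, the only common zero of the plain
polynomials on $Z(\Sigma)$ is $0$.
\end{enumerate}

\subsection{Property (N) for WRT theories}
Fix a common zero $y\in Z_\C(\Sigma)$.

\begin{lem}\label{links}
$Z_\C(W,L)(y^{\otimes k})=0$ for all $W$ as above and all $\C$--colored links
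$L\subset W$.
\end{lem}

\begin{proof}
Let $u(\lambda_1,\dots,\lambda_r)$ be this number, as a function of the simple
colors of $L$. Let $S$ be the normalized $S$--matrix, so that
$S_{\1\lambda}=\la\lambda\ra/D$. Remove $n\ge1$ fibres from $S^2\times S^1$.
Filling them back with colors $\mu_1,\dots,\mu_n$ gives, by (R2) and the Verlinde
formula,
$$\dim\Hom(\1,\mu_1\otimes\dots\otimes\mu_n)
=\sum_\lambda S_{\1\lambda}^{2-n}\prod_iS_{\mu_i\lambda}.$$
So the vector of this manifold is, up to a non-zero factor,
$\sum_\lambda S_{\1\lambda}^{2-n}[\lambda]^{\otimes n}$. Here $[\lambda]$ is the
vector of a solid torus with core colored by $\lambda$, glued so that its meridian
is the fibre.

Take $n$ copies of the exterior of $L$. For each component of $L$, join its $n$
boundary tori by the manifold just described. The result contains no link, so
$$\sum_{\lambda_1,\dots,\lambda_r}\Big(\prod_iS_{\1\lambda_i}^2\Big)
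\Big(\frac{u(\lambda_1,\dots,\lambda_r)}{\prod_iS_{\1\lambda_i}}\Big)^n=0
\qquad\text{for all }n\ge1.$$
The coefficients $\prod_iS^2_{\1\lambda_i}$ are positive. A Vandermonde argument
gives $u=0$.
\end{proof}

\begin{pro}\label{null}
The theory $Z_\C$ has property {\rm(N)}.
\end{pro}

\begin{proof}
Put $V_{\lambda\mu}^\nu=\Hom(\nu,\lambda\otimes\mu)$, with dual
$\Hom(\lambda\otimes\mu,\nu)$. Consider the reductive group
$$G=\prod_{\lambda,\mu\neq\1,\ \nu}GL(V_{\lambda\mu}^\nu).$$
When $\lambda$ or $\mu$ is $\1$, the space $V_{\lambda\mu}^\nu$ is canonically
$\CC$ or $0$, and $G$ acts on it trivially. The associator of $\C$ and its inverse
form a point $a$ of a $G$--module $E$, which is a direct sum of tensor products of
these spaces and their duals. Up to non-zero factors, the components of $a$ are
evaluations of tetrahedral graphs in $S^3$.

Cap off the components of $\Sigma$ by handlebodies. Choose in them a directed
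trivalent spine $\Theta$, each vertex of which either splits one edge into two or
merges two edges into one. (In genus $1$ take the core, and in genus $0$ nothing.)
By (R2) and fusion, the colorings of $\Theta$ span $Z_\C(\Sigma)^*$. Their values
on $y$ form a tensor $\hat y$ in a second $G$--module $E'$ of the same kind. It
suffices to prove $\hat y=0$.

\emph{Step 1: invariants.} By the first fundamental theorem of invariant theory,
the invariant polynomials on $E\oplus E'$ are spanned by the complete contractions
of components. Take such a contraction of $(a,\hat y)$ involving $k\ge1$
components of $\hat y$. Its factors are given by graphs in spheres and in $k$
copies of the handlebodies. Contracting a splitting vertex with a merging one is a
sum over dual bases. By (R2), up to a non-zero factor it has the same effect as
removing balls around the two vertices and gluing the resulting spheres; compare
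the links of \cite{CT}. After all these gluings, and after erasing the edges
colored by $\1$, only a link remains. So the contraction vanishes, by Lemma
\ref{links}.

Thus invariants do not separate $(a,\hat y)$ from $(a,0)$, and the closure of the
orbit of $(a,\hat y)$ meets $E\oplus0$. We use the Hilbert--Mumford criterion in
the form \cite[Theorem 1.4]{Ke}: if an orbit closure meets a closed invariant set,
the set can be reached along a one-parameter subgroup. We obtain $\rho:\CC^*\to G$
with
\begin{equation}\label{limit}
\lim_{t\to0}\rho(t)(a,\hat y)=(a_0,0).
\end{equation}

\emph{Step 2: the limit is a fusion category.} The point $a_0$ consists of two
mutually inverse tensors, and satisfies the pentagon and triangle identities. It
defines a semisimple monoidal category $\C_0$ with the fusion rules of $\C$. For
$\lambda\ne\1$, consider the entry of the associator of
$\lambda\otimes\lambda^*\otimes\lambda\to\lambda$ between the two channels through
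$\1$, and the corresponding entry of the inverse. Their product is
$G$--invariant, and it is non-zero for $\C$ by rigidity. So both entries are
non-zero for $\C_0$. We can therefore normalize maps
$\1\to\lambda\otimes\lambda^*$ and $\lambda^*\otimes\lambda\to\1$ in $\C_0$ so
that one zigzag is the identity. The other zigzag is then a non-zero idempotent of
a simple object, hence also the identity. So $\C_0$ is rigid.

\emph{Step 3: $\rho$ acts trivially on $E'$.} Since $\rho(t)$ fixes $a_0$, it is a
family of tensor structures on the identity functor of $\C_0$. Its derivative at
$t=1$ is a Davydov--Yetter $2$--cocycle. This cohomology vanishes in positive
degrees for fusion categories over $\CC$ \cite[Theorem 2.27]{ENO}. Hence there are
numbers $n_\lambda$ such that the derivative acts on $V^\nu_{\lambda\mu}$ as the
scalar $n_\lambda+n_\mu-n_\nu$. Each edge of $\Theta$ contributes its number once
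with each sign, so $\rho$ acts trivially on $E'$. Now \eqref{limit} gives
$\hat y=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{rigid}}
Let $\mathcal A$ be the additive category whose morphisms are matrices of linear
combinations of cobordisms. Call a morphism $x$ \emph{negligible} if
$Z_\C(\tr(x'x))=0$ for all $x'$. Let $Z'$ be either $Z$ or $Z_\C$. If $Z'(x)=0$,
then $x$ is negligible. If $Z'$ has property (N), the converse holds too. Indeed,
by duality we may assume $x:\emptyset\to\Sigma$, and then $Z'(x)$ is a common zero
of the plain polynomials.

We claim that $Z$ has property (N). Fix $\Sigma$. Taking the trace of the identity
gives $\dim Z(\Sigma)=\dim Z_\C(\Sigma)$. By Proposition \ref{null} and the
Nullstellensatz, there are finitely many cobordisms $W_i$, of degrees $k_i$, and
an $n\geq\max k_i$, such that their polynomials generate an ideal containing all
forms of degree $n$ on $Z_\C(\Sigma)$. Let
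$$m:\bigoplus_i\overline\Sigma^{\,\otimes(n-k_i)}\to\overline\Sigma^{\,\otimes n}$$
be the morphism of $\mathcal A$ given by tensoring with the duals of the $W_i$ and
symmetrizing. In either theory, the image of $m$ is the degree $n$ part of the
ideal generated by the $W_i$. Let $N$ be the dimension of the space of forms of
degree $n$. Then $Z_\C(\Lambda^Nm)\neq0$, so $\Lambda^Nm$ is not negligible, and
$Z(\Lambda^Nm)\ne0$. Thus $Z(m)$ has rank $N$. So the ideal for $Z$ also contains
all forms of degree $n$, which proves the claim.

It follows that both theories induce faithful functors on $\mathcal S$, the
idempotent completion of $\mathcal A$ modulo negligible morphisms. The
endomorphism algebras of $\mathcal S$ are finite dimensional. Their trace forms are
non-degenerate, and nilpotent elements have trace zero, as one sees by applying
$Z_\C$. So these algebras are semisimple. Hence $\mathcal S$ is a semisimple
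Tannakian category with countably many simple objects, and $Z$, $Z_\C$ are fibre
functors on it.

The tensor isomorphisms between two fibre functors form a non-empty affine scheme
\cite[Theorem 3.2]{DM}. Its coordinate ring is spanned by matrix coefficients, so
here it has countable dimension. Since $\CC$ is uncountable and algebraically
closed, the scheme has a complex point. Hence $Z\cong Z_\C$. \hfill$\square$

\section{The converse}\label{s:converse}

\subsection{All lines come from the category}
The remaining step is to recognize the Wilson lines of Section \ref{ss:wilson} as
objects of $\C^s$. The argument applies to arbitrary lines.

\begin{pro}\label{lines}
Let $\F$ be a ribbon fusion category, and let $Z$ be a TQFT with $\F$--lines whose
plain part is isomorphic to that of $Z_\C$. Then there is a ribbon functor
$\Phi:\F\to\C^s$ such that $Z(M,T)=Z^s_\C(M,\Phi T)$ for every closed $M$ and every
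$\F$--graph $T\subset M$.
\end{pro}

\begin{proof}
We identify the two plain parts.

\emph{Step 1: mixed graphs.} Let $M$ contain an $\F$--graph $T$ and a disjoint
closed $\C$--graph $\Lambda$. Choose a compact neighborhood $N$ of $\Lambda$ which
is a submanifold disjoint from $T$ and from $\partial M$. Define $I(M,T,\Lambda)$
by inserting the vector $Z_\C(N,\Lambda)$ into $Z(M\setminus\operatorname{int}N,T)$.
Shrinking $N$ does not change the result, since the theories agree on cobordisms
without graphs. So $I$ does not depend on $N$.

If $T$ is closed, we may exchange the roles of the two theories, and then
$\Lambda$ may have ends on $\partial M$. If both graphs are closed, the two
definitions agree, as one sees by removing neighborhoods of both.

The invariant $I$ satisfies the skein relations of either category in balls which
avoid the other graph. By (R3), a component of $\Lambda$ colored by $\omega$ can be
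traded for surgery. Hence \emph{strands of both kinds can be slid over such a
component}. Finally, $Z(S^2)=\CC$ and $Z(S^3)\neq0$. So
$J(T,\Lambda)=I(S^3,T,\Lambda)/Z(S^3)$ is multiplicative under split unions.

\emph{Step 2: a mixed category.} Pairs of disjoint graphs in $\mathbb R^2\times I$,
one colored by $\F$ and one by $\C$, span the morphisms of a linear ribbon
category. Factor out the tensor ideal of those $f$ for which $J$ vanishes on the
closure of $gf$ for all $g$. Let $\M$ be the additive and idempotent completion of
the quotient. It is a ribbon category with $\End(\1)=\CC$ and non-degenerate trace
pairings. There are ribbon functors $\F\to\M\leftarrow\C$, and the value in $\M$ of
a closed mixed graph is $J$.

We claim that the morphism spaces of $\M$ are finite dimensional. For $X\in\F$, the
trace pairing on $\End_\M(X)$ factors through $Z(S^2,X^*,X)$. So $\End_\M(X)$ is
finite dimensional. For $\lambda,\mu\in\Gamma$, the trace pairing on
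$\Hom_\M(\lambda,\mu)$ factors through $Z_\C(S^2,\lambda^*,\mu)$. Since
$\la\lambda\ra\neq0$, it follows that $\C\to\M$ is fully faithful. Now let
$f_1,\dots,f_n\in\Hom_\M(\lambda,X)$ be linearly independent. By non-degeneracy
there are $g_j:X\to\lambda$ with $g_jf_i=\delta_{ij}\id_\lambda$. The $f_ig_j$ are
then linearly independent, so $n^2\le\dim\End_\M(X)$. Every object of $\M$ is a
summand of some $X\otimes V$ with $X\in\F$ and $V\in\C$. The claim follows by
duality.

Moreover, $(X\otimes V)^{\otimes n}$ is a direct sum of at most $c^n$ tensor
products of a simple object of $\F$ with one of $\C$, for a constant $c$. There are
finitely many such products. Hence $\M$ has finitely many indecomposable objects,
and $\dim\End(P^{\otimes n})$ grows at most exponentially for each $P\in\M$.

\emph{Step 3: factorization.} We adapt M\"uger's factorization theorem \cite{Mu},
without assuming $\M$ semisimple. Let $p_P\in\End(P)$ be $D^{-2}$ times a
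$0$--framed meridian colored by $\omega$. It is natural in $P$. Sliding one
meridian over another gives $p_P^2=p_P$. Sliding an arbitrary strand over the
meridian shows that the image of $p_P$ is transparent in $\M$. Conversely,
$p_P=\id$ if $P$ is transparent.

Let $\T\subset\M$ be the symmetric subcategory of transparent objects. On $W\in\T$,
a $+1$--framed meridian colored by $\omega$ acts as $\Delta_+$ by transparency, and
as $\Delta_+\theta_W^{-1}$ by sliding. So the twist of $\T$ is trivial.

The tensor product gives a ribbon functor $\C\boxtimes\T\to\M$. If $\1\neq\nu\in
\Gamma$ and $W\in\T$, then $p_\nu=0$ by (R4), so $\Hom(\nu,W)=0$ by naturality. By
duality, our functor is fully faithful. For $P\in\M$, consider
$$\sum_{\lambda\in\Gamma}\la\lambda\ra\Big(P\longrightarrow
\lambda\otimes\lambda^*\otimes P\xrightarrow{\ \id\otimes p_{\lambda^*\otimes P}\ }
\lambda\otimes\lambda^*\otimes P\longrightarrow P\Big),$$
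where the outer arrows are a cup and a cap. This is $D^{-2}$ times a Hopf link
colored by $\omega$, with $P$ passing through one component. Sliding $P$ over the
other component frees it. The Hopf link has value $D^2$ by (R4), so the sum equals
$\id_P$. Thus $P$ is a summand of an object of $\C\boxtimes\T$. As idempotents
split in $\C\boxtimes\T$, we get $\M\simeq\C\boxtimes\T$.

\emph{Step 4: $\T$ is semisimple.} We use a standard argument; compare \cite{AK}.
Suppose that $f\in\End(W)$ is nilpotent, with $W\in\T$ and $\tr f\neq0$. Replacing
$f$ by its last power of non-zero trace, we may assume $\tr f^k=0$ for $k\geq2$.
For large $n$ we have $n!>\dim\End(W^{\otimes n})$. So the permutations of
$W^{\otimes n}$ satisfy a relation $\sum_\pi c_\pi\pi=0$, and after multiplying by a
permutation we may assume $c_{\id}\neq0$. Composing with $f^{\otimes n}$ and taking
the trace gives $c_{\id}(\tr f)^n=0$, a contradiction.

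So nilpotent endomorphisms have trace zero. By non-degeneracy of the trace pairing,
all the algebras $\End(W)$ are semisimple. Thus $\T$ is a symmetric fusion
category. By Deligne's theorem \cite{D} it has a symmetric tensor functor to
$\sVec$. This functor is ribbon, because both twists are trivial.

\emph{Step 5: conclusion.} Let $\Phi$ be the composite
$\F\to\M\simeq\C\boxtimes\T\to\C\boxtimes\sVec$. The corresponding functor on $\C$
is the inclusion, so $J(T,\Lambda)=F_{\C^s}(\Phi T\cup\Lambda)$. For $M=S^3(L)$,
property (R3) gives
$$Z(M,T)=c_L\,J(T,L(\omega)),\qquad
Z^s_\C(M,\Phi T)=c_L\,F_{\C^s}(\Phi T\cup L(\omega)),$$
with the same constant $c_L$. These numbers are equal.
\end{proof}

\subsection*{Proof of Theorem \ref{converse}}
Theorem \ref{main} shows that (a) implies (b). Evaluating on closed manifolds shows
that (b) implies (c).

Assume (c). The orbifold $Y/K$ is even, so it is isomorphic to $Z_\C$ by Theorem
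\ref{rigid}. Applying Proposition \ref{lines} to the theory $Z$ of Section
\ref{ss:wilson}, we obtain a ribbon functor $\Phi:\E\to\C^s$.

The line $Y(S^2)$ has a non-zero even invariant vector, since $(Y/K)(S^2)=\CC$. So
$Z(S^2,X)=X^K$ by \eqref{wilson}. The superdimension of this space is the invariant
of $S^2\times S^1$ with a fibre colored by $X$. Computing this invariant with
$Z_\C^s$ gives
$$\dim X^K=\dim\Hom(\1,\Phi X)-\dim\Hom(\Pi,\Phi X).$$
For $n>\dim X$, the antisymmetrizer vanishes on $X^{\otimes n}$, hence on
$(\Phi X)^{\otimes n}$. On $\Pi^{\otimes n}$ it is the identity. Therefore $\Pi$ is
not a summand of $\Phi X$, and $\dim\Hom(\1,\Phi X)=\dim X^K$. By duality, $\Phi$ is
fully faithful.

The parity operator of $\C^s$ thus restricts to a monoidal automorphism of the
identity functor of $\E$. This is the action of a central $z\in K$ with $z^2=1$.
Forgetting the grading turns $\Phi$ into a ribbon functor $\Rep(K,z,v)\to\C$. It is
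still fully faithful, because $\Hom(\Pi,\Phi X)=0$ for all $X$. This proves (a).

The construction of Section \ref{ss:super} takes this functor back to $\Phi$. By
\eqref{wilson} and Proposition \ref{lines},
$$Y(M,\sigma)=|\Aut\sigma|\,Z^s_\C(M,\Phi\delta_\sigma),$$
which is the value given by Theorem \ref{main}. \hfill$\square$

\subsection*{Proof of the Corollary}
Theorem \ref{rigid} and Proposition \ref{lines}, with $\F=\C'$, give a ribbon
functor $\Phi:\C'\to\C^s$. Let $\lambda\ne\1$ be simple in $\C'$. A meridian with
the Kirby color of $\C'$ acts as zero on $\Phi\lambda$, by (R4), but it acts
invertibly on transparent objects. So $\Phi\lambda$ contains neither $\1$ nor
$\Pi$. It follows that the extension $\C'^s\to\C^s$ of $\Phi$ which fixes $\Pi$ is
fully faithful. Both categories have $2\dim Z_\C(T^2)$ simple objects, so it is an
equivalence. Finally, $\la\Pi\ra=-1$. If all dimensions in $\C$ are positive, then
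$\C$ is the subcategory of $\C^s$ spanned by the simple objects of positive
dimension, and likewise for $\C'$. \hfill$\square$

\subsection{Examples}

\begin{exa}
Let $\C$ be the unitary $\mathfrak{sl}_2$ category at level $k$, with simple objects
$0,\dots,k$. In a symmetric subcategory all twists are $\pm1$. A subcategory
containing an object other than $0$ and $k$ contains the object $2$. The twist
$e^{4\pi i/(k+2)}$ of this object is $\pm1$ only for $k=2$, and in that case the
object $1$ has twist $e^{3\pi i/8}$. So the only possible non-trivial symmetric
subcategory is $\{0,k\}$, where $\theta_k=i^k$ forces $k$ to be even. By Theorem
\ref{converse}, the classical spin refinement ($k\equiv2\bmod4$) and cohomological
refinement ($k\equiv0\bmod4$) are the only ones that come from a regular TQFT, for
any non-trivial finite structure group.
\end{exa}

\begin{exa}
Let $K=SL_2(\mathbb F_5)$, and let $\C$ be the Drinfeld center of the category of
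$K$--graded vector spaces. Place each irreducible representation of $K$ in degree
$1$ or $-1$, according to the sign by which $-1\in K$ acts on it. These objects
span a copy of $\Rep(K,-1,-1)$, so $\tau_\C$ splits over $(K,-1)$--spin structures.
Since $K$ is perfect, $\C$ has only two invertible objects, and both have twist
$1$. Hence $\C$ is not $H$--spin for any $H$, and this refinement is not covered by
\cite{BBC}. By Theorem \ref{converse}, $\tau_\C$ has no regular refinement by
ordinary spin structures.
\end{exa}

\end{document}
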